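\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rlct}{rlct}
\DeclareMathOperator{\id}{id}

\title{Blow-analytic equivalence does not imply\\ arc-analytic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Nash function germs are \emph{arc-analytically equivalent} if they differ by a blow-Nash homeomorphism whose Jacobian determinant is bounded away from zero. Kuo's \emph{blow-analytic equivalence} puts no condition on the Jacobian.

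We prove that these classifications differ in every dimension $n\ge3$, already for polynomials with isolated singularities: one blow-analytic class can contain arbitrarily many arc-analytic classes. Fichou's motivic zeta functions, the \L ojasiewicz exponent and, for $n\ge5$, the real log canonical threshold are not blow-analytic invariants. This answers negatively two questions of Koike and Parusi\'nski.

The proof uses birational homeomorphisms of $\R^3$ which act like a Kobayashi--Kuo map of the plane on a prescribed range of scales.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Blow-analytic equivalence} was proposed by T.-C. Kuo \cite{Kuo85} as a real counterpart of the topological equivalence of complex singularities. Two analytic germs $f,g:(\R^n,0)\to(\R,0)$ are blow-analytically equivalent if $f=g\circ h$ for a homeomorphism $h$ which lifts to an analytic isomorphism between two real modifications of $\R^n$. \emph{Arc-analytic equivalence} is a relation between Nash germs. It goes back to G. Fichou \cite{Fic05a} and owes its present form to J.-B. Campesato \cite{Cam17}. It requires $h$ to be semialgebraic, to be arc-analytic in the sense of K. Kurdyka \cite{Kur88}, and to satisfy the \emph{Jacobian hypothesis} $|\det dh|\ge c>0$. By the inverse mapping theorem of \cite{FKP10,Cam16}, the map $h^{-1}$ then has the same properties.

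The Jacobian hypothesis gives access to the full strength of motivic integration. It makes Fichou's zeta functions invariant, and these classify the simple singularities \cite{Fic08} and the Brieskorn polynomials \cite{Cam18}. Without it, invariance is known for their values at $u=\pm1$, where $u$ is the variable of the virtual Poincar\'e polynomial \cite{KP03,Fic05b}.

An individual blow-analytic homeomorphism can be wild. M. Kobayashi and T.-C. Kuo \cite{KK98} found one of the plane which sends a smooth curve to a cusp. For the classification of functions of two variables, however, such maps are never needed. S. Koike and A. Parusi\'nski proved the following \cite{KP10}: \emph{two blow-analytically equivalent germs on $\R^2$ are equivalent by a homeomorphism $h$ such that, for some $C>0$,}
\[
\mathrm{(J)}\quad C^{-1}\le|\det dh|\le C,\qquad\qquad \mathrm{(D)}\quad C^{-1}|\x|\le|h(\x)|\le C|\x|.
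\]
In the introduction of that paper they asked whether these two properties persist in higher dimensions, and pointed out that this would yield further blow-analytic invariants by motivic integration.

In this paper, we show that both properties fail as soon as $n\ge3$. The main theorem reads: \emph{for all $n\ge3$ and $r\ge2$ there are $r$ polynomials on $\R^n$ with isolated singularities which are blow-analytically equivalent, even by semialgebraic homeomorphisms, and whose motivic zeta functions are pairwise distinct. No equivalence between two of them satisfies} (J). A second family, derived from the first, has pairwise distinct \L ojasiewicz exponents, which rules out (D). For $n\ge5$ it also has pairwise distinct real log canonical thresholds. The nearest analogue that we know is complex: the Denef--Loeser zeta function is not a topological invariant \cite{ACLM02}.

Here is the idea. We start from a birational map $K$ of the plane, of Kobayashi--Kuo type, which changes the orders of arcs. It turns polynomials into rational functions. A third variable absorbs the denominators: if $P(x,y)$ clears them, we let $K$ act on $(x,y)$ and keep $t=zP(x,y)$ fixed. This map is not continuous along the $z$-axis, and it does not respect the terms needed to make the singularity isolated. So $K$ has to be switched off twice, once where $z$ is large and once where $z$ is very small. This is possible because $K$ is a commutator of two shears. The resulting homeomorphism matches two polynomials to leading order, and a small correction makes the match exact. The polynomials are negative only in thin horns, and the horns have volumes of different orders.

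Several tools are borrowed. The shears and their tropical calculus are those of cluster mutations, see \cite{FG09}. Localizing with a commutator is the device behind J. Milnor's plumbing pairing \cite{Mil59}. The final correction is a Nash version of the trivialization on a toric modification used by T. Fukui and E. Yoshinaga \cite{FY85}.

Section \ref{sect:prelim} recalls the invariants and proves the correction lemma. The results are stated in Section \ref{sect:main} and proved in Section \ref{sect:proof}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Equivalence relations and invariants}

By a \emph{modification} $\sigma:M\to\R^n$ we mean the map induced on real points by a projective birational morphism from a smooth variety over $\R$. Then $M$ is a non-singular real algebraic set, $\sigma$ is proper and surjective, and every analytic arc lifts by $\sigma$ \cite[\S2]{KP10}. Hence a map whose composite with $\sigma$ is Nash is semialgebraic and arc-analytic.

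\begin{defn}
A \emph{blow-Nash homeomorphism} is a semialgebraic homeomorphism germ $h$ of $(\R^n,0)$ such that $h$ and $h^{-1}$ are arc-analytic. We write $f\sim g$ if $f=g\circ h$ for such an $h$. The germs are \emph{arc-analytically equivalent} if $h$ can be chosen to satisfy (J) as well.
\end{defn}

By \cite[Corollary 3.6]{Cam16}, this agrees with the definition given in the introduction. Clearly $\sim$ is an equivalence relation. If $h$ is a blow-Nash homeomorphism, then $h$ and $h^{-1}$ become Nash after blowings-up with non-singular centers \cite{BM90}. So there are real modifications $\sigma,\sigma'$ in Kuo's sense with $h\circ\sigma=\sigma'$, see \cite{Kuo85} and \cite[\S3]{FKP10}. Thus $f\sim g$ implies that $f$ and $g$ are blow-analytically equivalent.

The virtual Poincar\'e polynomial $\beta$ \cite{MP03} is the additive and multiplicative invariant of real algebraic varieties which equals $\sum_i\dim H_i(X,\mathbb Z_2)u^i$ for $X$ compact and non-singular. Fichou's zeta functions are
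\[
Z_f(T)=\sum_{e\ge1}\beta(\mathcal X_e(f))u^{-ne}T^e,\qquad Z_f^\pm(T)=\sum_{e\ge1}\beta(\mathcal X^\pm_e(f))u^{-ne}T^e.
\]
Here $\mathcal X_e(f)$ is the set of $e$-jets of arcs $\gamma$ at $0$ with $\ord f(\gamma)=e$, and $\mathcal X^\pm_e(f)$ is the subset where $f(\gamma(\tau))=\pm\tau^e+\cdots$. All three are invariants of arc-analytic equivalence \cite{Fic05a,Cam17}.

The \emph{real log canonical threshold} $\rlct(f)$ is the supremum of the $\alpha$ such that $|f|^{-\alpha}$ is integrable near $0$. Integrating over $\{f<0\}$ only defines $\rlct^-(f)$, see \cite{Jau26}. If $f$ has an isolated zero, its \emph{\L ojasiewicz exponent} $\mathcal L(f)$ is the infimum of the $\alpha$ such that $|f(\x)|\ge c|\x|^\alpha$ near $0$ for some $c>0$.

\begin{rem}\label{rem:inv}
Let $f=g\circ h$ with $h$ a subanalytic homeomorphism. If $h$ satisfies (J), then $f$ and $g$ have the same $\rlct$ and the same $\rlct^-$, by change of variables. If $h$ satisfies (D), they have the same \L ojasiewicz exponent.
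\end{rem}

We write $F\asymp G$ if $F/G$ lies between two positive constants.

\subsection{Positive functions and toric modifications}\label{sect:positive}

Let $\T^n=(\R^*)^n$. A \emph{positive function} is a quotient of two non-zero polynomials in $x_1^2,\dots,x_n^2$ with non-negative coefficients. A \emph{positive map} is a map $(x_1Q_1,\dots,x_nQ_n)$ of $\T^n$ where the $Q_j$ are positive functions. Composing with a positive map preserves both notions.

A \emph{path} is the germ at $0^+$ of a continuous semialgebraic map $\gamma:(0,\varepsilon)\to\T^n$. Each coordinate of a path is equivalent to $\omega_j\tau^{v_j}$ with $\omega_j\ne0$ and $v_j\in\mathbb Q$. We call $v$ the \emph{order vector} of $\gamma$. For functions of $\tau$, the sign $\approx$ means that the ratio tends to $1$. For paths it is understood coordinatewise. Since no cancellation occurs in a positive function $Q$, we have two rules.
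\begin{itemize}[nosep]
\item If $\gamma\approx\gamma'$ then $Q(\gamma)\approx Q(\gamma')$. Hence positive maps preserve $\approx$.
\item The order of $Q(\gamma)$ is a piecewise linear function $Q^\flat(v)$ of the order vector.
\end{itemize}

Let $\Lambda=\{xyz=0\}\subset\R^3$. A smooth projective fan subdividing $\R^3_{\ge0}$ defines a \emph{toric modification} $\sigma:M\to\R^3$, which is an isomorphism over $\T^3$ \cite{Ful93}. The set $M$ is covered by charts $\R^3$ in which $\sigma^{-1}(\Lambda)$ is the union of the coordinate planes. Let $p$ lie in the orbit of a cone, and let $v$ be a rational vector in the relative interior of this cone. Then $p$ is the limit of the lift of a path with order vector $v$.

Given finitely many positive functions, we may take a fan refining the normal fans of their numerators and denominators, and containing prescribed rays. In every chart, each of these functions is then a Laurent monomial times a nowhere vanishing regular function. We say that $\sigma$ is \emph{adapted} to them.

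\subsection{Correcting an approximate equivalence}

We shall use the elementary fact that a Nash function which is bounded by a multiple of the absolute value of a monomial is divisible by that monomial.

\begin{lemma}\label{lem:correct}
Let $\sigma:M\to\R^n$ be a modification which is an isomorphism over the complement of an algebraic set $\Lambda\ni0$. Assume that $\Delta=\sigma^{-1}(\Lambda)$ is a simple normal crossing divisor. Let $F,F'$ be Nash functions near $E=\sigma^{-1}(0)$. Assume that at each $p\in E$ there are Nash coordinates $\zeta_1,\dots,\zeta_n$ centered at $p$, with $\Delta$ given by $\delta=\zeta_1\cdots\zeta_l$, and a monomial $\mu\ne1$ in $\zeta_1,\dots,\zeta_l$, such that
\[
F=\mu\varphi,\qquad F'-F=\mu\delta\omega,
\]
where $\varphi,\omega$ are Nash and either $\varphi(p)\ne0$ or $\partial_j\varphi(p)\neq0$ for some $j>l$.

Then $F'=F\circ\tilde\psi$ for a Nash automorphism $\tilde\psi$ of the germ $(M,E)$ such that, on $\Delta$, we have $\tilde\psi=\id$ and $(\zeta_j\circ\tilde\psi)/\zeta_j=1$ for $j\le l$. It descends to a blow-Nash homeomorphism $\psi$ which is the identity on $\Lambda$.
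\end{lemma}

\begin{proof}
We work on a connected component of a neighborhood of $E$, and may assume that $F'\neq F$ there. Put $F_s=F+s(F'-F)=\mu\varphi_s$ for $s\in[0,1]$, where $\varphi_s=\varphi+s\delta\omega$.

As $M$ is affine, finitely many regular vector fields $\eta_k$ generate the module of vector fields tangent to $\Delta$ at every point. Near $p$, the functions $\eta_kF_s$ generate the ideal $(\mu)$. Indeed they belong to it. If $\varphi(p)\ne0$, then $\zeta_j\partial_jF_s/\mu$ is a unit for any $\zeta_j$ dividing $\mu$. Otherwise $\partial_jF_s/\mu$ is a unit for some $j>l$. Therefore
\[
\xi_s=(F'-F)\,\frac{\sum_k(\eta_kF_s)\,\eta_k}{\sum_k(\eta_kF_s)^2}
\]
is Nash near $E\times[0,1]$ and satisfies $\xi_sF_s=F'-F$. Locally $\xi_s=\delta\omega\,\xi'_s$, with $\xi'_s$ Nash and tangent to $\Delta$.

Embed $M$ in some $\R^d$ and let $\varrho$ be a Nash tubular retraction onto $M$ \cite[\S8.9]{BCR}. Set $\Pi(p,s,\lambda)=\varrho(p+\lambda\xi_s(p))$. Locally, with $e=\lambda\delta\omega$, Taylor's formula gives $G\circ\Pi\equiv G+e\,\xi'_sG \pmod{e^2}$ for every Nash function $G$. For $j\le l$, the coordinate $\zeta_j$ divides $\xi'_s\zeta_j$, and $\zeta_j\lambda e$ divides $e^2$. So
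\begin{equation}\label{eq:taylor}
\frac{\zeta_j\circ\Pi}{\zeta_j}\equiv1+e\,\frac{\xi'_s\zeta_j}{\zeta_j},\qquad \varphi_s\circ\Pi\equiv\varphi_s+e\,\xi'_s\varphi_s\pmod{\lambda e}.
\end{equation}
Multiplying these congruences and using $\mu\lambda e=\lambda^2(F'-F)$, we get
\[
F_s\circ\Pi=F_s+(\lambda+\lambda^2\Omega)(F'-F)
\]
with $\Omega(p,s,\lambda)$ Nash. The local functions $\Omega$ glue, since this identity determines them.

The set $E\times[0,1]$ is compact. So if $\varepsilon$ is the inverse of a large integer, the implicit function theorem gives a small Nash solution $\lambda(p,s)$ of $\lambda+\lambda^2\Omega=\varepsilon$. The map $\psi_s(p)=\Pi(p,s,\lambda(p,s))$ satisfies $F_s\circ\psi_s=F_{s+\varepsilon}$. On $\Delta$ we have $\psi_s=\id$, and $(\zeta_j\circ\psi_s)/\zeta_j=1$ for $j\le l$ by \eqref{eq:taylor}. Hence the differential of $\psi_s$ is unipotent along $E$, and $\psi_s$ is an automorphism of $(M,E)$.

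Take $\tilde\psi=\psi_0\circ\psi_\varepsilon\circ\cdots\circ\psi_{1-\varepsilon}$. Both $\tilde\psi$ and its inverse fix $\Delta$ pointwise, so they descend to $\R^n$. The descended maps are continuous because $\sigma$ is proper, and their composites with $\sigma$ are Nash.
\end{proof}

\begin{cor}\label{cor:correct}
Let $F\ge0$ be a polynomial with an isolated zero at $0\in\R^n$. Let $\sigma$ be a modification which is an isomorphism over the complement of an algebraic set $\Lambda\ni0$. Let $F'$ be a function germ such that $F'\circ\sigma$ is Nash, $F'=F$ on $\Lambda$, and $F'/F\to1$ at $0$. Then $F'=F\circ\psi$ for a blow-Nash homeomorphism $\psi$.
\end{cor}

\begin{proof}
After further blowings-up over $\Lambda$ \cite{Hir64}, the divisor $\Delta$ has simple normal crossings and $F\circ\sigma$ is locally a monomial $\mu$ times a unit. Then $(F'-F)\circ\sigma/\mu$ extends continuously by $0$ on $\Delta$. So it is Nash and divisible by $\delta$, and Lemma \ref{lem:correct} applies.
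\end{proof}

\section{The main theorem}\label{sect:main}

\begin{thm}[Main theorem]\label{thm:main}
Let $n\ge3$ and $r\ge2$. There are real polynomials $f_1,\dots,f_r$ in $n$ variables, each with an isolated singularity at $0\in\mathbb C^n$, an even integer $N$ and odd integers $\nu_1>\dots>\nu_r>0$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $f_1\sim\cdots\sim f_r$. In particular the $f_i$ are blow-analytically equivalent.
\item The numbers $\rlct^-(f_i)$ are pairwise distinct. For $n=3$ they are the $\nu_i/N$.
\item $Z^-_{f_i}(T)=4(u-1)u^{1-\nu_i}\,T^N+O(T^{N+1})$.
\end{enumerate}
Hence no two of the $f_i$ are arc-analytically equivalent, and no blow-analytic equivalence between two of them satisfies \textup{(J)}.
\end{thm}

\begin{thm}\label{thm:loj}
Let $n\ge3$ and $r\ge2$. There are non-negative real polynomials $F_1\sim\cdots\sim F_r$ in $n$ variables, each with an isolated zero at $0\in\R^n$ and an isolated singularity at $0\in\mathbb C^n$, such that
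\[
\mathcal L(F_i)=\mathcal L(F_1)/i .
\]
Hence no blow-analytic equivalence between two of them satisfies \textup{(D)}. If $n\ge5$, the numbers $\rlct(F_i)$ are pairwise distinct too.
\end{thm}

\begin{cor}\label{cor:zeta}
Let $n\ge3$. None of $Z_f$, $Z_f^+$, $Z^-_f$ is an invariant of $\sim$, or of blow-analytic equivalence. The same holds for their specializations at any real $u\notin\{0,1,-1\}$.
\end{cor}

\begin{rem}
The bound $n\ge3$ is optimal by \cite{KP10}. The values $u=\pm1$ must be excluded by \cite{KP03,Fic05b}. The $F_i$ are not bi-Lipschitz contact equivalent, whereas blow-analytically equivalent germs of two variables always are \cite{BFGG}.
\end{rem}

\begin{rem}
We use Kuo's definition, by real modifications. We do not claim that our equivalences come from an isomorphism between two sequences of blowings-up with non-singular centers.
\end{rem}

\begin{qu}
Is the unsigned threshold $\rlct$ a blow-analytic invariant for $n=3$ or $n=4$?
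\end{qu}

\section{Proof of the main theorem}\label{sect:proof}

\subsection{A localized commutator}

On $\T^2$ we also use the coordinates $X=x^2/y$ and $Y=y/x$, so that $x=XY$ and $y=XY^2$. If $x,y$ have orders $a,b$ along a path, then $X,Y$ have orders $A=2a-b$ and $B=b-a$. Consider the sector
\[
\Sigma=\{A\ge0,\ B\ge0\}=\{0\le a\le b\le 2a\}.
\]
On $\Sigma$ we have $a=A+B$, hence $\max(A,B)\le a\le2\max(A,B)$.

A positive function $\rho(\,\cdot\,,t)$ defines two shears of the torus with coordinates $(x,y,t)$:
\[
U(X,Y,t)=(X\rho(Y,t),Y,t),\qquad V(X,Y,t)=(X,Y\rho(X,t),t).
\]
They are positive maps with positive inverses. For an integer $k\ge1$, let $K$ and $K_k$ be the commutators $V\circ U\circ V^{-1}\circ U^{-1}$ associated respectively with
\[
\rho(Y)=\frac{Y^2}{1+Y^2},\qquad \rho_k(Y,t)=\frac{Y^2+t^2Y^{-2k}}{1+Y^2+t^2Y^{-2k}}.
\]
Since $K$ does not involve $t$, we also view it as a map of $\T^2$.

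\begin{lemma}\label{lem:K}
Let $\gamma$ be a path along which $x,y,t$ have orders $a,b,c$, with $c\ge0$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $(a,b)\notin\Sigma$, then $K^{\pm1}\gamma\approx\gamma$ and $K_k^{\pm1}\gamma\approx\gamma$.
\item If $(a,b)\in\Sigma$ and $ka>6c$, then $K_k^{\pm1}\gamma\approx\gamma$.
\item If $(a,b)\in\Sigma$ and $(k+1)a<c$, then $K_k\gamma\approx K\gamma$.
\item If $(a,b)\in\Sigma$, the orders $(a',b')$ of $x,y$ along $K^{\pm1}\gamma$ or $K_k^{\pm1}\gamma$ lie in $\Sigma$, and $a/162\le a'\le162a$.
\item If $0<A<2B$, then $K(X,Y)\approx(X,X^2Y)$ along $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=c/k$. The order of $\rho_k(Y,t)$ is $\kappa(B)=2\max(0,\min(B,c-kB))$. It satisfies $0\le\kappa(B)\le2\min(|B|,d)$. Moreover $\rho_k(Y,t)\approx1$ when $B\notin[0,d]$.

Suppose that $A\notin[0,3d]$. Then $A$ and $A-\kappa(B)$ both lie outside $[0,d]$. So $V\gamma\approx\gamma$ and $V^{-1}U^{-1}\gamma\approx U^{-1}\gamma$, whence $K_k\gamma\approx\gamma$. Suppose that $B\notin[0,3d]$. In the same way $U^{-1}\gamma\approx\gamma$ and $UV^{-1}\gamma\approx V^{-1}\gamma$, whence again $K_k\gamma\approx\gamma$. Applying $K_k^{-1}$ gives $K_k^{-1}\gamma\approx\gamma$. The argument works for $K$ with $d=\infty$ and $\kappa_0(B)=2\max(0,B)$ in place of $\kappa$. This proves (i) and (ii).

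We have $\rho_k\approx\rho$ on arguments of order less than $c/(k+1)$. In the computation of $K\gamma$, the function $\rho$ is evaluated at four arguments, of orders
\[
B,\qquad A_1=A-\kappa_0(B),\qquad B_1=B-\kappa_0(A_1),\qquad A_1+\kappa_0(B_1).
\]
Since $\kappa_0$ is non-negative and non-decreasing, all four are at most $\max(A,B)\le a$. This proves (iii).

By (i) and invertibility, the maps in (iv) preserve $\Sigma$. Each of the four shears multiplies $\max(|A|,|B|)$ by a factor between $1/3$ and $3$, which gives the bounds.

In (v), the first coordinate of $U^{-1}\gamma$ has order $A-2B<0$. So $V^{-1}U^{-1}\gamma\approx U^{-1}\gamma$, and $K\gamma\approx V\gamma\approx(X,X^2Y)$.
\end{proof}

By (v), $K^{i-1}$ sends the orders $(A,B)=(1,1)$ to $(1,2i-1)$. In other words it sends $(a,b)=(2,3)$ to $(2i,4i-1)$.

\subsection{The polynomials}

We first construct the $f_i$ in three variables. For $1\le i\le r$ define positive functions on $\T^2$ by
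\[
R_i=(x^{12}+y^8)\circ K^{1-i},\qquad S_i=(2x^6y^4)\circ K^{1-i}.
\]
They satisfy $S_i\le R_i$. Write each of them as a quotient of polynomials in $x^2,y^2$ with non-negative coefficients, and let $P$ be $x^4y^2$ times the product of the denominators. Then $P$, $PR_i$ and $PS_i$ are polynomials divisible by $xy$. By Lemma \ref{lem:K}(iv), there is an integer $C\ge162$ such that
\begin{equation}\label{eq:C}
4a\le P^\flat(a,b)\le Ca,\qquad a/C\le R_i^\flat(a,b)\le Ca\qquad\text{on }\Sigma .
\end{equation}
We fix the following constants, in this order:
\begin{gather*}
k=24C^3,\qquad m=3rC^3(k+1),\qquad N=12m(2m+4),\qquad L=2m+5,\\
\theta_1=\frac1{2mC^3},\qquad k'=7C\left(\theta_1^{-1}+C^2\right),\qquad \theta_2=\frac1{C^2(k'+1)},
\end{gather*}
and an integer $D>\max\left(n,N,(m+2)C^2/\theta_2\right)$. Note that $\theta_2<\theta_1<1/(k+1)<6/k$.

From now on $t=zP(x,y)$. Set
\[
g_i=\lambda_1x^{2D}+\lambda_2y^{2D}+\lambda_3z^{2L}+(tR_i)^{2m}+t^{2m+4},\qquad q_i=3\,t^{2m+2}S_i^m,\qquad f_i=g_i-q_i .
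\]
These are polynomials in $x,y,z$. The coefficients $\lambda_j>0$ are generic and independent of $i$. By Bertini's theorem, each $f_i$ has an isolated singularity at $0\in\mathbb C^3$. The polynomial $g_i$ vanishes only at $0\in\R^3$. On $\Lambda$ we have $f_i=g_i$, and this restriction does not depend on $i$. On $\T^3$,
\begin{equation}\label{eq:q}
q_i=3\,(S_i/R_i)^m\sqrt{(tR_i)^{2m}\cdot t^{2m+4}}\ \le\ \tfrac32\, g_i .
\end{equation}

Finally put
\[
v_i=\left(2i,\ 4i-1,\ 12m-P^\flat(2i,4i-1)\right),\qquad \nu_i=12m+6i-1-P^\flat(2i,4i-1).
\]
The vector $v_i$ is primitive, and $\nu_i$ is the sum of its coordinates. Its third coordinate is at least $6m$, so its smallest coordinate is $2i$. The integers $\nu_i$ are odd and less than $N/2$. Since $x^4$ divides $P$, the number $P^\flat(2i,4i-1)$ increases by at least $8$ when $i$ increases by $1$. Hence $\nu_1>\dots>\nu_r$.

Consider the polynomial
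\[
\Psi(x,y,t)=t^{2m}\left(R_1^{2m}-3t^2S_1^m+t^4\right)
\]
in three independent variables. It is weighted homogeneous of degree $N$ for the weights $(2,3,12m)$.

\begin{lemma}\label{lem:shape}\
\begin{enumerate}[label=(\roman*),nosep]
\item Along a path tending to $0$ whose order vector is not proportional to $v_i$, we have $f_i\approx g_i$.
\item We have $g_i^\flat(v_i)=N$. The initial form of $f_i$ for the weights $v_i$ has degree $N$, and it equals $\Psi\circ\Theta_i$ for a biregular automorphism $\Theta_i$ of $\T^3$.
\item On $\T^3$, zero is a regular value of $\Psi$, and
\[
\beta(\{\Psi=-1\})=4u(u-1),\qquad\beta(\{\Psi=0\})=4(u^2-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:q}, $q_i/g_i\to0$ unless $\ord S_i=\ord R_i$ and $2m\ord R_i=4\ord t$. The first equality says that the orders of $K^{1-i}(x,y)$ are $e\cdot(2,3)$ for some $e$. The second then says that $\ord t=12me$, so $e>0$. By Lemma \ref{lem:K}(v), the order vector is $e\,v_i$.

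(ii) Along a path with order vector $v_i$, we have $K^{1-i}(X,Y)\approx(X,X^{2-2i}Y)$. We also have $t\approx zP_i(x,y)$, where $P_i$ is an initial form of $P$ and is therefore positive on $\T^2$. Let $\Theta_i$ be given by $(X,Y,z)\mapsto(X,X^{2-2i}Y,zP_i)$. It sends the path to one with order vector $(2,3,12m)$. The three pure powers in $g_i$ have order greater than $N$, since $D>N$ and $12mL>N$. The remaining terms of $f_i$ add up to $\Psi(K^{1-i}(x,y),t)$. The claim follows.

(iii) Use the monomial coordinates $(\tau,\omega_1,\omega_2)$ on $\T^3$ given by $x=\omega_1\tau^2$, $y=\omega_1\tau^3$, $t=\omega_2\tau^{12m}$. Then $\Psi=\tau^N\chi(\omega)$. On each of the four quadrants of $\T^2$, take the coordinates $\xi,\eta$ defined by $e^\xi=\omega_1^2$ and $e^\eta=\omega_2^2(2\omega_1^{10})^{-m}$. Then $\chi$ is a positive function times
\[
e^\eta+e^{-\eta}\cosh^{2m}\xi-3 .
\]
This is a proper convex function on $\R^2$ with minimum $-1$. So $0$ is a regular value of $\chi$, and $\{\chi\le0\}$ is a union of four closed discs.

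It follows that $\{\lambda^N+\chi=0\}\subset\R\times\T^2$ is a compact non-singular variety made of four spheres. It meets $\{\lambda=0\}$ in four circles. Via $\lambda=1/\tau$, the rest is isomorphic to $\{\Psi=-1\}$. Hence $\beta(\{\Psi=-1\})=4(u^2+1)-4(u+1)$. Finally $\{\Psi=0\}\simeq\R^*\times\{\chi=0\}$.
\end{proof}

\subsection{Essence of the proof}

Fix $i<r$. Let $H$ be the map $K_k$ applied in the coordinates $(x,y,t)$ of $\T^3$, where $t=zP$. Let $H'$ be the map $K_{k'}$ applied in the coordinates $(x,y,tR_{i+1})$. Thus $H$ preserves the function $t$, and $H'$ preserves the function $tR_{i+1}$. In the coordinates $(x,y,z)$ both are positive maps with positive inverses. Put
\[
h=H'^{-1}\circ H .
\]

\begin{prop}\label{prop:key}
Let $\gamma$ be a path in $\T^3$ which tends to a point of $\Lambda$. Then $h\gamma$ tends to the same point, and
\begin{equation}\label{eq:key}
g_{i+1}(h\gamma)\approx g_i(\gamma),\qquad q_{i+1}(h\gamma)-q_i(\gamma)=o(g_i(\gamma)).
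\end{equation}
\end{prop}

\begin{proof}
Let $\gamma'=H\gamma$ and $\gamma''=h\gamma$. Denote by $a,b,s,c\ge0$ the orders of $x,y,z,t$ along $\gamma$, and use primes for $\gamma'$ and $\gamma''$.

If $(a,b)\notin\Sigma$, Lemma \ref{lem:K}(i) gives $\gamma''\approx\gamma$. It also gives $R_{i+1}\approx R_i$ and $S_{i+1}\approx S_i$ along $\gamma$. This settles that case.

Assume now that $(a,b)\in\Sigma$. Since $(a,b,s)\ne0$, we have $c=s+P^\flat(a,b)>0$. Put $\theta=a/c$. Let $e$ be the common order of $tR_{i+1}$ along $\gamma'$ and $\gamma''$. By Lemma \ref{lem:K}(iv) and \eqref{eq:C},
\begin{gather*}
a/C\le a'\le Ca,\qquad a/C^2\le a''\le C^2a,\qquad c\le e\le c+C^2a,\\
s\ge c-Ca,\qquad c''\ge c-C^3a,\qquad s''\ge c-2C^3a .
\end{gather*}
Call a function of $\tau$ \emph{negligible} if it is $o(g_i(\gamma))$. Any function of order greater than $(2m+4)c$ is negligible. Our choice of constants gives six facts.
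\begin{enumerate}[label=(\alph*)]
\item If $\theta>6/k$, then $\gamma'\approx\gamma$, by Lemma \ref{lem:K}(ii).
\item If $\theta\le6/k$, then $s,s'',c''\ge c/2$. So $z^{2L}$ is negligible along $\gamma$ and $\gamma''$.
\item If $\theta<1/(k+1)$, then $(x,y)(\gamma')\approx K((x,y)(\gamma))$ by Lemma \ref{lem:K}(iii). So $R_{i+1}(\gamma')\approx R_i(\gamma)$ and $S_{i+1}(\gamma')\approx S_i(\gamma)$.
\item If $\theta\ge\theta_1$, then $k'a'\ge7(\theta_1^{-1}+C^2)a>6e$. So $\gamma''\approx\gamma'$ by Lemma \ref{lem:K}(ii), and $t(\gamma'')\approx t(\gamma)$.
\item If $\theta\ge\theta_2$, then $2Da/C^2>(2m+4)c$. So $x^{2D}$ and $y^{2D}$ are negligible along $\gamma$ and $\gamma''$.
\item If $\theta<\theta_2$, then $(k'+1)a''<e$. So $(x,y)(\gamma')\approx K((x,y)(\gamma''))$ by Lemma \ref{lem:K}(iii). With (c), this gives $(x,y)(\gamma'')\approx(x,y)(\gamma)$.
\end{enumerate}

We first compare the limits. If $\theta>6/k$, then $\gamma''\approx\gamma$ by (a) and (d). Otherwise $z$ tends to $0$ along both paths, by (b). If moreover $a>0$, then $a''>0$ and both paths tend to the origin. If $a=0$, we conclude by (f).

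Next we compare the terms. By (a), (b), (d), (e) and (f), each of the three pure powers is either negligible along both $\gamma$ and $\gamma''$, or has equivalent values along them. It remains to compare $(tR)^{2m}$, $t^{2m+4}$ and $q$, taken with index $i$ along $\gamma$ and with index $i+1$ along $\gamma''$.

\emph{Case $\theta\ge1/(k+1)$.} The values of $t^{2m+4}$ are equivalent by (d). Along both paths, $R^{2m}$ has order at least $2ma/C^2>4c$. So $(tR)^{2m}$ is negligible, and so is $q$ by \eqref{eq:q}.

\emph{Case $\theta_1\le\theta<1/(k+1)$.} By (c) and (d), each of $t$, $R$ and $S$ has equivalent values along the two paths. The same then holds for each of the three terms.

\emph{Case $\theta<\theta_1$.} By (c) and the definition of $H'$,
\[
(tR_{i+1})(\gamma'')=(tR_{i+1})(\gamma')\approx(tR_i)(\gamma).
\]
Along both paths, $R^{2m}$ has order at most $2mC^3a<c$, whereas $t^4$ has order at least $2c$ by (b). So $t^{2m+4}$ is negligible, and so is $q$ by \eqref{eq:q}.

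This proves \eqref{eq:key} in all cases.
\end{proof}

Extend $h$ to $\R^3$ by the identity on $\Lambda$. By Proposition \ref{prop:key} and the curve selection lemma, this bijection is continuous. By invariance of domain it is a homeomorphism.

Choose a toric modification $\sigma:M\to\R^3$ having $v_i$ as a ray. We take it adapted to $g_i$, to $q_i$, and to the positive functions defining $h$ and $h^{-1}$. In each chart, the coordinates of $h^{\pm1}\circ\sigma$ are Laurent monomials times units. They are continuous, hence regular. So $h$ is a blow-Nash homeomorphism.

We now describe $f_i$ on $M$. This description only uses that $\sigma$ is adapted to $g_i,q_i$ and has $v_i$ as a ray, so it is also available for $i=r$. Let $E=\sigma^{-1}(0)$ and let $E^\circ\subset E$ be the orbit of the ray $v_i$. By \eqref{eq:q}, the quotient $f_i/g_i$ lifts to a regular function on $M$. By Lemma \ref{lem:shape}(i), it equals $1$ on $E\setminus E^\circ$. Near $E^\circ$ we have monomial coordinates $(\tau,\omega)\in\R\times\T^2$, in which $E^\circ=\{\tau=0\}$ and $x,y,z$ have the orders $v_i$ in $\tau$. For $\omega$ in a compact set and $\tau$ small,
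\begin{equation}\label{eq:chart}
f_i=\tau^N\varphi(\tau,\omega),\qquad g_i\asymp\tau^N,\qquad |\det d\sigma|\asymp|\tau|^{\nu_i-1}.
\end{equation}
By Lemma \ref{lem:shape}(ii) and (iii), the function $\varphi(0,\cdot)$ has $0$ as a regular value, and its zero set is not empty. The set $\{\varphi(0,\cdot)\le0\}$ is the subset of $E$ where $f_i/g_i\le0$, so it is compact.

\begin{prop}\label{prop:equiv}
For $i<r$ there is a blow-Nash homeomorphism $h_i$ with $f_{i+1}\circ h_i=f_i$. Moreover $h_i$ is the identity on $\Lambda$, the map $h_i\circ\sigma$ is Nash, and $(g_{i+1}\circ h_i)/g_i\to1$ at $0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:correct} to $F=f_i\circ\sigma$ and $F'=f_{i+1}\circ h\circ\sigma$. Near a point of $E$, write $g_i\circ\sigma$ as a monomial $\mu$ times a unit. The hypothesis on $F/\mu$ has just been checked. The function $(f_{i+1}\circ h-f_i)/g_i$ vanishes on $\Lambda\setminus\{0\}$. It tends to $0$ at the origin, by \eqref{eq:key} and the curve selection lemma. So $F'-F$ is divisible by $\mu\delta$.

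The lemma gives $\psi$ with $f_i\circ\psi=f_{i+1}\circ h$. It also gives $(g_i\circ\psi)/g_i\to1$ at $0$, because $g_i\circ\sigma$ is locally a monomial times a unit. Take $h_i=h\circ\psi^{-1}$. The last assertion follows from \eqref{eq:key}.
\end{proof}

\subsection{Computation of the invariants}

Let $\Omega\subset\T^2$ be a compact neighborhood of $\{\varphi(0,\cdot)\le0\}$, and consider the horn $\Gamma=\sigma([-\varepsilon,\varepsilon]\times\Omega)$. Since $E$ is compact, we have $f_i\asymp g_i$ near $0$ outside $\Gamma$. We denote the remaining variables by $w\in\R^{n-3}$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
In $n$ variables we take $\hat f_i=f_i+\sum_jw_j^{2D}$. These polynomials have isolated complex singularities. The maps $h_i\times\id$ give (i).

For (ii), substitute $w=|\tau|^{N/2D}w'$ over $\Gamma$. Then $\hat f_i=\tau^N\hat\varphi$, where $\hat\varphi=\varphi+\sum_j{w'_j}^{2D}$. Near $0$, the set $\{\hat f_i<0\}$ corresponds to a relatively compact set of $(\omega,w')$. At $\tau=0$, the function $\hat\varphi$ has $0$ as a regular value and takes negative values. So for $0<\alpha<1$, the integral of $|\hat\varphi|^{-\alpha}$ in $(\omega,w')$ over $\{\hat\varphi<0\}$ stays between two positive constants as $\tau\to0$. By \eqref{eq:chart}, $|\hat f_i|^{-\alpha}$ is integrable over $\{\hat f_i<0\}$ near $0$ if and only if
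\[
\int_0^\varepsilon\tau^{\nu_i-1+(n-3)N/2D-N\alpha}\,d\tau<\infty .
\]
Hence $\rlct^-(\hat f_i)=\frac{\nu_i}N+\frac{n-3}{2D}$, this number being less than $1$.

For (iii), let $\gamma$ be an analytic arc at $0$ with $\hat f_i(\gamma)=-\tau^e+\cdots$ and $e\le N$. The variables $w$ play no role, since $2D>N$. As $f_i\ge0$ on $\Lambda$, the first three coordinates of $\gamma$ form a path. By Lemma \ref{lem:shape}(i), its order vector is $jv_i$ for an integer $j\ge1$. As $|f_i|\le g_i$, we get $e\ge jN$. So $e=N$ and $j=1$. By Lemma \ref{lem:shape}(ii),
\[
\mathcal X^-_N(\hat f_i)\simeq\{\Psi=-1\}\times\R^{nN-\nu_i},
\]
where the first factor records the leading coefficients of $x,y,z$. Lemma \ref{lem:shape}(iii) gives the stated coefficient. The final assertion of the theorem follows from (ii) and Remark \ref{rem:inv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
For $Z^-$ use Theorem \ref{thm:main}(iii), and for $Z^+$ change the signs of the polynomials.

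For $Z$, put $\hat g_i=g_i+\sum_jw_j^{2D}$. Proposition \ref{prop:equiv} and Corollary \ref{cor:correct} give $g_1\sim g_2$, hence $\hat g_1\sim\hat g_2$. By Lemma \ref{lem:shape}, the set $\mathcal X_N(\hat f_i)$ is obtained from $\mathcal X_N(\hat g_i)$ by removing a copy of $(\{\Psi=0\}\cap\T^3)\times\R^{nN-\nu_i}$. So the coefficient of $T^N$ in $(Z_{\hat g_1}-Z_{\hat g_2})-(Z_{\hat f_1}-Z_{\hat f_2})$ is
\[
4(u^2-1)\left(u^{-\nu_1}-u^{-\nu_2}\right).
\]
It is non-zero at every real $u\notin\{0,\pm1\}$. At such a value, at least one of the two pairs has distinct zeta functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loj}]
Let $\ell>2$ be a large integer and put
\[
G_i=|w|^2+f_i,\qquad F_i=G_i^2+g_i^\ell+W .
\]
Here $W$ is a generic positive combination of the $2D'$-th powers of the $n$ coordinates, and $D'$ is chosen after $\ell$. By Bertini's theorem, $F_i$ has an isolated complex singularity. The polynomial $G_i^2+g_i^\ell$ vanishes only at $0\in\R^n$. By the \L ojasiewicz inequality, for $D'$ large both $W$ and $W\circ(h_i\times\id)$ are $o(G_i^2+g_i^\ell)$ at $0$.

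We have $G_{i+1}\circ(h_i\times\id)=G_i$. So by Proposition \ref{prop:equiv}, the quotient of $F_{i+1}\circ(h_i\times\id)$ by $F_i$ tends to $1$ at $0$, and the two functions agree on $\Lambda\times\R^{n-3}$. Corollary \ref{cor:correct}, applied with $\sigma\times\id$, gives $F_i\sim F_{i+1}$.

Let $\Gamma'$ be the set of points $(\sigma(\tau,\omega),\tau^{N/2}w')$ with $|\tau|\le\varepsilon$, $\omega\in\Omega$, and $w'$ in a large closed ball. Near $0$ and outside $\Gamma'$ we have $G_i\asymp|w|^2+g_i$. Hence, for some $c_0>0$,
\begin{equation}\label{eq:out}
F_i\ge c_0\left(|w|^2+g_i\right)^2\qquad\text{outside }\Gamma'.
\end{equation}
Inside $\Gamma'$, by \eqref{eq:chart},
\begin{equation}\label{eq:in}
F_i\asymp\tau^{2N}\varphi'^2+\tau^{N\ell},\qquad |(x,y,z,w)|\asymp|\tau|^{2i},\qquad\text{where }\varphi'=\varphi+|w'|^2 .
\end{equation}
For all small $\tau$, including $\tau=0$, the function $\varphi'$ of $(\omega,w')$ has a non-empty regular zero set.

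The right-hand side of \eqref{eq:out} vanishes only at $0$ and does not depend on $\ell$. So for $\ell$ large, \eqref{eq:in} gives $\mathcal L(F_i)=N\ell/(2i)$. The assertion about (D) follows from Remark \ref{rem:inv}.

Now let $n\ge5$, and put $\nu_i'=\nu_i+(n-3)N/2>N$. On $\Gamma'$ the volume element is comparable to $|\tau|^{\nu_i'-1}d\tau\,d\omega\,dw'$. For $\alpha>1/2$,
\[
\int_{-1}^1\left(\tau^{2N}\zeta^2+\tau^{N\ell}\right)^{-\alpha}d\zeta\ \asymp\ |\tau|^{N\ell/2-N-N\ell\alpha}.
\]
We take $\zeta=\varphi'$ as a coordinate near the zero set of $\varphi'$. It follows that $F_i^{-\alpha}$ is integrable over $\Gamma'$ if and only if
\[
\alpha<\alpha_i:=\frac12+\frac{\nu_i'-N}{N\ell}.
\]

Choose $\varepsilon_0\in(0,1)$ such that $g_i^{-\varepsilon_0}$ is integrable near $0\in\R^3$. We have
\[
\left(|w|^2+g_i\right)^{-1-\varepsilon_0/2}\le|w|^{-2+\varepsilon_0}\,g_i^{-\varepsilon_0},
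\]
and the right-hand side is integrable because $n-3\ge2$. By \eqref{eq:out}, $F_i^{-\alpha}$ is integrable outside $\Gamma'$ for $\alpha\le\frac12+\frac{\varepsilon_0}4$. For $\ell$ large this bound exceeds $\alpha_i$. Then $\rlct(F_i)=\alpha_i$, and these numbers are pairwise distinct.
\end{proof}

\end{document}
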